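# Stable Classes of Interacting Two-Fluid Models of the Expanding Universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two barotropic dark fluids whose interaction contains the densities, their first derivatives and a nonlinear power law. Without assuming a constant density ratio, we find exactly which parameters the expansion history determines. The two derivative couplings are never among them. In the covariant theory, however, they control the sound speed, which can be real and causal although the dark energy equation of state $\omega_d$ is negative. As a result, every expansion history with cold dark matter and $\omega_d\neq-1$ is realised by a local model with geodesic dark matter that has neither a gradient instability nor the "doom factor" instability. When dark energy is negligible at early times, we prove that linear perturbations of every wavelength grow at most as in $\Lambda$CDM, up to a constant factor. The bound holds for both directions of energy transfer and is uniform as $\omega_d\to-1$.

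## 1. Introduction

The observed acceleration of the universe is attributed to dark energy (DE), and most of the remaining energy to dark matter (DM). The $\Lambda$CDM model does not explain why the two are comparable today, which is one motivation for letting them exchange energy at a rate $Q$.

Bhattacharya [1] studied a general interaction of this kind, divided it into nine classes and compared them with data. The solution used there assumes a constant ratio of DE to DM, and stability was left open. Exact backgrounds are known for linear interactions, including derivative terms, and for several rational ones [2,3].

The main obstacle lies in the perturbations. An uncoupled barotropic fluid with $\omega_d<0$ has an imaginary sound speed, so a non-adiabatic pressure is normally added. With an interaction, this pressure can drive a violent large-scale instability [4,5,6], controlled by the doom factor $\mathbf d=Q/[3H(1+\omega_d)\rho_d]$ [7]. The usual requirement $\mathbf d\le0$ ties the direction of transfer to the sign of $1+\omega_d$. For $\omega_d>-1$ it selects the direction that leads to negative densities in most of the standard models [3].

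Several remedies are known. One can restrict $Q$ to contain a factor $1+\omega_d$ [8,9], or alter the transfer four-vector for a particular coupling [10]. One can use an interacting vacuum, which has zero sound speed when DM is geodesic [11]. The general remedy is the parametrized post-Friedmann (PPF) scheme [12]. It works for any $Q$, but it is an interpolation between large and small scales in linear theory rather than a local covariant model.

In this article we show that the derivative couplings of [1] provide a local covariant remedy that leaves the expansion history unchanged. The closest earlier work is [9], which considers $Q\propto\dot\rho_d$. There the derivative is eliminated through the background equations and the non-adiabatic pressure is kept. We keep the derivative and drop that pressure. Couplings that act only on perturbations have been studied before [13,14], but to our knowledge neither this mechanism nor the bound of Result 4 has been obtained.

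Section 2 solves the background and Section 3 finds what it determines. Sections 4 and 5 treat the sound speed and the growth of perturbations. Section 6 compares the classes, Section 7 discusses the limitations, and Appendix A proves the main bound.

## 2. Modelling the Interacting Dark Sector

We take a flat FLRW universe with $8\pi G=1$ and $a=1$ today. The dark fluids have positive densities and constant equations of state $\omega_m>\omega_d$. With $R=Q/3H$ and a prime for $d/dy$, $y=3\ln a$,

$$\rho_m'+(1+\omega_m)\rho_m=R,\qquad \rho_d'+(1+\omega_d)\rho_d=-R, \tag{1}$$

$$R=\xi\rho_m+\eta\rho_d+\alpha\rho_m'+\beta\rho_d'+\gamma\rho_m^{\delta}\rho_d^{1-\delta}. \tag{2}$$

The classes of [1] keep only the following parameters: **C1** $(\xi)$, **C2** $(\eta)$, **C3** $(\xi,\alpha)$, **C4** $(\eta,\beta)$, **C5** $(\xi,\eta)$, **C6** $(\eta,\alpha)$, **C7** $(\xi,\beta)$, **C8** $(\alpha,\beta)$ and **C9** $(\gamma,\delta)$. Model **M1** has $(\omega_m,\omega_d)=(0,-1)$, model **M2** frees $\omega_d$, and model **M3** frees both.

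Let $r=\rho_d/\rho_m$, and assume $\chi=1-\alpha+\beta\ne0$. Substituting (1) into (2) gives

$$R=\rho_d\,g(r),\qquad g=\bar\xi/r+\bar\eta+\bar\gamma r^{-\delta}, \tag{3}$$

$$\bar\xi=\frac{\xi-\alpha(1+\omega_m)}{\chi},\qquad \bar\eta=\frac{\eta-\beta(1+\omega_d)}{\chi},\qquad \bar\gamma=\frac{\gamma}{\chi}. \tag{4}$$

The system then separates, as for other homogeneous interactions [2]:

$$(\ln r)'=\lambda(r)\equiv\omega_m-\omega_d-(1+r)g,\qquad (\ln\rho_d)'=-\Gamma(r)\equiv-(1+\omega_d+g). \tag{5}$$

If $\lambda(r_0)\neq0$ at the present ratio $r_0$, the exact solution is

$$3\ln a=\int_{r_0}^{r}\frac{ds}{s\lambda(s)},\qquad \ln\frac{\rho_d}{\rho_{d0}}=-\int_{r_0}^{r}\frac{\Gamma(s)\,ds}{s\lambda(s)}. \tag{6}$$

The ratio is constant only at a zero of $\lambda$, where both densities follow the same power of $a$. The two different powers fitted in [1] therefore do not solve (1) in general. For C2 in M2, for example, the exact $\rho_m$ is a combination of $a^{-3}$ and $a^{-3(1+\omega_d+\eta)}$, whereas [1] uses $a^{-3(1-\eta r)}$.

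## 3. Effective Equation of State

For known baryon and radiation densities, $H(a)$ determines $\rho_t=\rho_m+\rho_d$ and hence $\omega_t=-1-\rho_t'/\rho_t$. Put $\Delta=\omega_m-\omega_d$, so that $\rho_m=\rho_t(\omega_t-\omega_d)/\Delta$ and $\rho_d=\rho_t(\omega_m-\omega_t)/\Delta$. Equation (1) becomes $\omega_t'=F(\omega_t)$, where

$$F(w)=(w-\omega_m)(w-\omega_d)+\bar\xi(w-\omega_d)+\bar\eta(\omega_m-w)+\bar\gamma(w-\omega_d)^{\delta}(\omega_m-w)^{1-\delta}. \tag{7}$$

A non-constant $\omega_t$ is strictly monotone, so the history determines $F$ on an interval. Conversely, $F$ and the values of $\rho_t$ and $\omega_t$ at one epoch determine the history. Differentiating twice,

$$\frac{d^2F}{dw^2}-2=\bar\gamma\,\delta(\delta-1)\Delta^2\,(w-\omega_d)^{\delta-2}(\omega_m-w)^{-1-\delta}. \tag{8}$$

Unless (8) vanishes, its logarithmic derivative is the rational function

$$\frac{\delta-2}{w-\omega_d}-\frac{1+\delta}{w-\omega_m}.$$

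Its poles lie on opposite sides of the interval and at least one is present. They fix $\delta$, they fix $\omega_d$ unless $\delta=2$, and they fix $\omega_m$ unless $\delta=-1$. Equation (8) then fixes $\bar\gamma\Delta^2$. What remains of $F$ is an affine function, and for any $\omega_m>\omega_d$ it is matched by a unique pair $(\bar\xi,\bar\eta)$. This proves the following.

**Result 1.** *Within the family (2), a history with non-constant $\omega_t$ on an interval of redshift has exactly the following degeneracies, subject to $\omega_d<\omega_t<\omega_m$ on that interval.*

- *If $\bar\gamma\delta(\delta-1)=0$, only the two coefficients of the monic quadratic $F$ are fixed. Both $\omega_m$ and $\omega_d$ are arbitrary.*
- *Otherwise $\omega_m,\omega_d,\bar\xi,\bar\eta,\bar\gamma,\delta$ are all fixed, with two exceptions. For $\delta=-1$ the value of $\omega_m$ is arbitrary, and for $\delta=2$ that of $\omega_d$ is arbitrary. The barred couplings then change to compensate.*
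- *In every case $\alpha$ and $\beta$ are arbitrary, subject to $\chi\ne0$.*

This is the precise form, for this family, of the dark degeneracy [15]. In C1, for instance, only $\omega_m-\xi$ enters (7), so background data cannot favour warm DM. The central values in [1] indeed give $\omega_m-\xi=-0.04$ in both M2 and M3.

## 4. The Sound Speed

We now use the freedom in $\alpha$ and $\beta$. From here on $\omega_m=0$, $\omega_d<0$, $\omega_d\neq-1$ and $\alpha\ne1$. With signature $(-,+,+,+)$, let

$$T_m^{\mu\nu}=\rho_mu^\mu u^\nu,\qquad T_d^{\mu\nu}=(1+\omega_d)\rho_dv^\mu v^\nu+\omega_d\rho_dg^{\mu\nu},$$

$$\nabla_\mu T_m^{\mu\nu}=Qu^\nu=-\nabla_\mu T_d^{\mu\nu}. \tag{9}$$

The DM is geodesic and obeys $\dot\rho_m+\Theta\rho_m=Q$, where a dot denotes $u^\mu\nabla_\mu$ and $\Theta=\nabla_\mu u^\mu$. Replacing $3H$ by a local expansion rate, as in [16], we write (2) covariantly as

$$Q=\Theta\left(\xi\rho_m+\eta\rho_d+\gamma\rho_m^\delta\rho_d^{1-\delta}\right)+\alpha\dot\rho_m+\beta\dot\rho_d .$$

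Eliminating $\dot\rho_m$ with the exact DM equation gives

$$Q=\Theta\rho_d\,g(r)+\sigma Z,\qquad Z=\dot\rho_d+\Theta\Gamma(r)\rho_d,\qquad \sigma=\frac{\beta}{1-\alpha}\ne-1. \tag{10}$$

In what follows $g$ may be any $C^1$ function, so (10) also covers the rational interactions of [3]. On FLRW the DE equation reads $(1+\sigma)Z=0$, and the background does not depend on $\sigma$.

Consider the characteristics on an arbitrary spacetime. With the unknowns ordered as $u$, $(\rho_d,v)$, $\rho_m$, the principal symbol is block triangular. The first and last blocks are transport along $u$. The middle block comes from $\partial_\mu T_d^{\mu\nu}+\sigma u^\nu\dot\rho_d$.

Work in the DE rest frame, where $u=W(1,\mathbf b)$ and $W=(1-|\mathbf b|^2)^{-1/2}$. Take a wave with unit normal $\mathbf n$ and phase speed $s$, and put $b=\mathbf b\cdot\mathbf n$ and $\mathbf m=(1+\omega_d)\rho_d\,\delta\mathbf v$. The middle block is

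$$-s\,\delta\rho_d+\mathbf n\cdot\mathbf m+\sigma W^2(b-s)\,\delta\rho_d=0,$$

$$-s\,\mathbf m+\omega_d\,\mathbf n\,\delta\rho_d+\sigma W^2(b-s)\,\mathbf b\,\delta\rho_d=0.$$

The two transverse modes have $s=0$. Adding $s$ times the first equation to the $\mathbf n$ component of the second gives

$$s^2=\frac{\omega_d+\sigma W^2b^2}{1+\sigma W^2},\qquad 1-s^2=\frac{1-\omega_d+\sigma W^2(1-b^2)}{1+\sigma W^2}. \tag{11}$$

For fluids at relative rest, $s^2$ equals

$$c^2=\frac{\omega_d}{1+\sigma}=\omega_d\,\frac{1-\alpha}{1-\alpha+\beta}. \tag{12}$$

This lies in $(0,1]$ exactly when $\sigma\le\omega_d-1$. In that case, since $W^2\ge W^2(1-b^2)\ge1$, both denominators in (11) are negative. The first numerator is negative and the second is non-positive. We conclude:

**Result 2.** *The sound speed of (9)–(10) is real and at most the speed of light, for every relative velocity and direction, if and only if $\sigma\le\omega_d-1$. This holds on any spacetime and for any $g$.*

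Hence any background (3) is realised with any chosen $c\in(0,1]$, by taking

$$\alpha=0,\quad \beta=\frac{\omega_d}{c^2}-1,\quad \xi=(1+\beta)\bar\xi,\quad \eta=(1+\beta)\bar\eta+\beta(1+\omega_d),\quad \gamma=(1+\beta)\bar\gamma. \tag{13}$$

## 5. Growth of Perturbations

### 5.1 The linear equations

We add radiation, treated as a perfect fluid, and baryons, treated as dust comoving with the DM. We study scalar modes in the synchronous gauge comoving with the DM [17].

Let $D_\mu j_A$ be the energy flux of fluid $A$ in the DM frame, where $D_\mu$ is the spatial derivative. Since the transfer is along $u$, the momentum equations are $\dot j_A+3Hj_A+\delta p_A=0$. The DE energy equation is $Z=-\kappa D^2j_d$, with $\kappa=1/(1+\sigma)=c^2/\omega_d$. Define

$$N=\ln a,\quad K=\frac{k}{aH},\quad \theta=\frac{\delta\Theta}{H},\quad \delta_A=\frac{\delta\rho_A}{\rho_A},\quad V_A=\frac{Hj_A}{\rho_A},\quad h=r\frac{dg}{dr},\quad S=\delta_d-\delta_m .$$

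Let $q$ be the deceleration factor, so that $\partial_NK=qK$. The conservation and Raychaudhuri equations give

$$
\begin{aligned}
\partial_N\delta_d&=-\Gamma\theta-3hS+\kappa K^2V_d,\\
\partial_NV_d&=(3\Gamma-4-q)V_d-\omega_d\delta_d,\\
\partial_N\delta_m&=-(1-rg)\theta+3r(g+h)S+\sigma\kappa rK^2V_d,\\
\partial_N\delta_b&=-\theta,\\
\partial_N\delta_{\rm rad}&=-\tfrac43\theta+K^2V_{\rm rad},\\
\partial_NV_{\rm rad}&=-qV_{\rm rad}-\tfrac13\delta_{\rm rad},\\
\partial_N\theta&=(q-1)\theta-\tfrac32\textstyle\sum_A(1+3\omega_A)\Omega_A\delta_A .
\end{aligned} \tag{14}
$$

The Einstein constraints give the curvature perturbation $\zeta$, which is the variable $\eta$ of [17]:

$$K^2\zeta=\theta-\tfrac32\textstyle\sum_A\Omega_A\delta_A,\qquad \partial_N\zeta=-\tfrac32(\Omega_{\rm rad}V_{\rm rad}+\Omega_dV_d). \tag{15}$$

No coefficient contains $1/(1+\omega_d)$.

### 5.2 Arbitrary interactions

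Put $U_A=KV_A$ and $\hat\delta_m=\delta_m-\sigma r\delta_d$. Then

$$
\begin{aligned}
\partial_NU_{\rm rad}&=-\tfrac13K\delta_{\rm rad},\qquad \partial_NU_d=(3\Gamma-4)U_d-\omega_dK\delta_d,\\
\partial_N\hat\delta_m&=-(1-rg-\sigma r\Gamma)\theta+3r[g+(1+\sigma)h]S-3\sigma r\lambda\delta_d .
\end{aligned} \tag{16}
$$

The vector $Y=(\theta,\delta_b,\hat\delta_m,\delta_{\rm rad},U_{\rm rad},\delta_d,U_d)$ thus obeys $\partial_NY=(KJ+B)Y$. The matrix $B$ is independent of $k$, and is bounded wherever $r,g,h$ are. The constant matrix $J$ has only two non-zero blocks,

$$\begin{pmatrix}0&1\\-1/3&0\end{pmatrix},\qquad \begin{pmatrix}0&\kappa\\-\omega_d&0\end{pmatrix}.$$

If $c^2=\kappa\omega_d>0$, a constant rescaling of $U_{\rm rad}$ and $U_d$ makes $J$ antisymmetric. Then $\partial_N|Y|\le\|B\||Y|$.

If $c^2<0$, the rescaling makes the second block symmetric, with eigenvalues $\pm|c|$. Split $Y=Y_++Y_\perp$ along the growing eigenvector. Then $\partial_N|Y_+|\ge|c|K|Y_+|-\|B\||Y|$ and $\partial_N|Y_\perp|\le\|B\||Y|$. On a fixed time interval and for large $k$, the cone $|Y_\perp|\le|Y_+|$ is invariant. Solutions in it grow at least as $\exp\int(|c|K-2\|B\|)\,dN$.

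Finally set $K=0$ in (14), and let $\partial_Nn=\theta$. Substitution, using (5), shows that for $\lambda\ne0$ the general solution for the dark densities is

$$\delta_A=C_1+(n+C_2)(\ln\rho_A)',\qquad A=m,d. \tag{17}$$

These are the variations of the FLRW solution under a rescaling and a shift in $y$, as in the separate-universe picture [18]. The flux then follows from $a^3j_d=-\int a^3\delta p_d\,dt$.

**Result 3.** *Consider any part of the history on which $r,g,h$ are bounded.*

- *If $c^2<0$, the linear problem is ill posed: the amplification is exponential in $k$.*
- *If $0<c^2\le1$, then $|Y(a)|\le C(a/a_i)^L|Y(a_i)|$ for $a\ge a_i$. The constants $C$ and $L$ are independent of $k$ and stay bounded as $\omega_d\to-1$, for either sign of $Q$.*
- *At $K=0$ the dark densities have no modes other than the variations (17) of the background.*

This includes $Q=3H\xi\rho_m$ with $\xi>0$, for which the usual treatment gives an early growth exponent that diverges as $\omega_d\to-1^+$ [4]. Here the growing variation at early times is $\delta_d\propto a^{-3(\omega_d+\xi)}$. It is a change in the integration constant of $\rho_d$, so it is already a mode of the background equations.

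### 5.3 Interactions with a standard early universe

Suppose that for $0<r\le r_0$

$$\lambda(r)\ge\lambda_0>0,\qquad |g-g_0|+|h|\le Mr^{\varepsilon}, \tag{18}$$

with constants $\lambda_0$, $g_0$, $M$ and $0<\varepsilon\le1$. This covers $R\propto\rho_d$, $\rho_m\rho_d/\rho_t$ and $\rho_d^2/\rho_t$, with couplings of either sign, provided $\lambda>0$ on $[0,r_0]$.

It also covers every member of (2) with $r\to0$ as $a\to0$, except in the borderline case $g(0)=-\omega_d$. To see this, note that an unbounded $g$ of the form (3) behaves as $Ar^{-p}$ with $p>0$ and $A\neq0$. Then $(r^p)'\to-pA$, which is incompatible with $r\to0$ as $y\to-\infty$. So $g$ is a constant plus at most a positive power of $r$. Moreover $\lambda>0$ on $(0,r_0]$, because $r$ increases through all these values.

Under (18) the limit $\rho_*=\lim_{a\to0}a^3(\rho_m+\rho_b)$ exists. Define $a_{\rm eq}\le1$ by $\rho_{\rm rad}=\rho_*a_{\rm eq}a^{-4}$. Define the epoch of horizon entry $a_k$ by $3k^2a_k^2=\rho_*(a_k+a_{\rm eq})$. We measure a perturbation $X$ by

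$$\|X\|=\textstyle\sum_A|\delta_A|+(1+K^2)|\zeta|+(1+K)\left(|V_{\rm rad}|+|V_d|\right).$$

**Result 4.** *Assume (18) and $0<c^2\le1$. For every $k>0$, all $0<a_i\le a\le1$ and every solution of (14)–(15),*

$$\|X(a)\|\le C\left[1+\ln_+\frac{\min(a,a_{\rm eq})}{a_k}\right]\max\left\{1,\frac{a}{\max(a_k,a_{\rm eq})}\right\}\|X(a_i)\|, \tag{19}$$

*where $\ln_+=\max(\ln,0)$. The constant $C$ does not depend on $k$, $a_i$ or $a_{\rm eq}$. It is uniform when $\omega_d<0$, $c$, $r_0$ and the constants in (18) range over compact sets, including sets that contain $\omega_d=-1$.*

The proof is in Appendix A. The bound allows no growth outside the horizon, however early the evolution starts. Inside the horizon it allows logarithmic growth in the radiation era [19] and growth proportional to $a$ in the matter era. This is the growth that DM already has in $\Lambda$CDM. The initial data need not be adiabatic.

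## 6. Model Selection Based on Stability

Equations (4) and (12) sort the nine classes of model M2 as follows, for the covariant form (9)–(10).

| Class | Non-zero terms in (3) | $c^2$ | Real, causal sound speed |
|---|---|---|---|
| C1, C3 | $\bar\xi$ | $\omega_d$ | never |
| C2 | $\bar\eta$ | $\omega_d$ | never |
| C5, C6 | $\bar\xi,\bar\eta$ | $\omega_d$ | never |
| C9 | $\bar\gamma$ | $\omega_d$ | never |
| C4 | $\bar\eta$ | $\omega_d/(1+\beta)$ | $\beta\le\omega_d-1$ |
| C7 | $\bar\xi,\bar\eta$ | $\omega_d/(1+\beta)$ | $\beta\le\omega_d-1$ |
| C8 | $\bar\xi,\bar\eta$ | $\omega_d(1-\alpha)/\chi$ | $\beta/(1-\alpha)\le\omega_d-1$ |

All central values reported for M2 in [1] have $\sigma>-1$, on the ill-posed side. Equation (13) moves any such model to the stable side without changing $H(z)$.

The derivative coupling alone would not suffice. Suppose DE is given the usual rest-frame sound speed $c_s^2\ge0$, so that [4]

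$$\delta p_d/\rho_d=\omega_d\delta_d+\Pi,\qquad \Pi=(c_s^2-\omega_d)\left[\delta_d-3(1+\mathbf d)V_d\right].$$

This adds $-3\kappa\Pi$ to the first line of (14) and $-\Pi$ to the second. For $g=\bar\eta$, in the radiation era and at $K=0$, the two DE exponents sum to

$$3\Gamma-5+3(c_s^2-\omega_d)(1+\mathbf d-\kappa),\qquad \mathbf d=\frac{\bar\eta}{1+\omega_d}.$$

For every fixed $\kappa$ this diverges as $\omega_d\to-1$ with $\mathbf d>0$. The barotropic pressure removes this divergence, and the derivative coupling removes the gradient instability that the barotropic pressure would otherwise cause.

For $\kappa=c_s^2=1$ the sum is $3\omega_d-2+6\mathbf d$ and the product is $3(1-\omega_d)(2-3\mathbf d)$, in agreement with [6]. With $\bar\eta=0.02$ and $\omega_d=-0.999$, the usual treatment therefore has a super-horizon mode growing as about $a^{118}$. The C4 model

$$Q=(\omega_d\bar\eta+\omega_d^2-1)\,\Theta\rho_d+(\omega_d-1)\,\dot\rho_d$$

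has the same expansion history and $c=1$. By Result 4, all its modes stay bounded outside the horizon.

## 7. Discussion

We have replaced the constant-ratio solution of [1] by the exact one, found all of its background degeneracies, and used one of them to stabilise the perturbations. The doom-factor restriction is thus a property of a particular choice of pressure perturbation, and it can be avoided within a local covariant fluid model. In particular, transfer from DE to DM with $\omega_d>-1$ is allowed, as is a DE density that first rises and then falls.

The construction can be tested. By (16), $\sigma$ enters the growth of DM at order $\sigma r$, although it is invisible in $H(z)$. Since $|\sigma|>1$, the model differs from uncoupled DE even when $g=0$. We have not compared it with data.

The results have the following limits.

- The perturbation results assume cold DM, perfect-fluid radiation and no Thomson scattering.
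- When $r$ tends to a non-zero constant at early times, we have Result 3 but not the sharper Result 4.
- The relative velocity of the dark fluids is $U_d/(1+\omega_d)$. Linear theory therefore needs $|U_d|\ll|1+\omega_d|$, and M1 is reached only as a limit of the linear equations.
- The model is classical and has no known action, so we make no claim about quantum stability. Result 2 establishes causal characteristics, not nonlinear existence of solutions.

## Appendix A. Proof of Result 4

All implied constants have the uniformity stated in Result 4.

**Background.** Let $\tau=\min(1/2,3\lambda_0\varepsilon)$. By (5) and (18), $r\le r_0a^{3\lambda_0}$, so $r$, $g-g_0$ and $h$ are $O(a^\tau)$. Since $\partial_N\ln(a^3\rho_m)=3rg$, the quantity $a^3\rho_m$ equals its limit times $e^{O(a^\tau)}$. Hence

$$3H^2=\rho_*a^{-4}(a+a_{\rm eq})\,e^{O(a^\tau)}.$$

It follows that $K^2=O(a/a_k)$ for $a\le a_k$, and $K^{-2}=O(a_k/a)$ for $a\ge a_k$. Also $\Gamma_0\equiv1+\omega_d+g_0\le1-\lambda_0$.

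Let $f_b$ and $f_m=1-f_b$ be the baryon and DM fractions of $\rho_*$. The two eras are:

- For $a\le a_{\rm eq}$, $(\Omega_{\rm rad},\Omega_b,\Omega_m,\Omega_d,q)=(1,0,0,0,1)+O(a/a_{\rm eq})$.
- For $a\ge a_{\rm eq}$, $(\Omega_{\rm rad},\Omega_b,\Omega_m,\Omega_d,q)=(0,f_b,f_m,0,\tfrac12)+O(a_{\rm eq}/a+a^\tau)$.

Cut $[\ln a_i,\ln a]$ at $\ln a_k$ and $\ln a_{\rm eq}$ into at most three intervals. On one such interval $[N_1,N_2]$, call a coefficient *small* if it is $O(E)$, where

$$E(N)=e^{-\tau(N-N_1)}+e^{-\tau(N_2-N)}.$$

All the error terms above are small. So is $K^2$ outside the horizon, and so is $1/K$ inside it.

**Lemma.** *Let $\varphi(t)$ be $1$, $1+t$ or $e^t$. Suppose the propagator of a linear system from $N'$ to $N$ is $O(\varphi(N-N'))$ for $N_1\le N'\le N\le N_2$. After adding small coefficients, the solutions still obey $|X(N)|\le C\varphi(N-N_1)|X(N_1)|$, with $C$ independent of the interval.*

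*Proof.* Put $f(N)=|X(N)|/\varphi(N-N_1)$. Variation of constants gives

$$f(N)\le Cf(N_1)+C\int_{N_1}^{N}\frac{\varphi(N-N')\,\varphi(N'-N_1)}{\varphi(N-N_1)}\,E(N')f(N')\,dN'.$$

The fraction is at most $\min(1+N_2-N',\,1+N'-N_1)$. The integral of this bound against $E$ is at most $2\int_0^\infty(1+t)e^{-\tau t}dt$. Grönwall's inequality completes the proof. ∎

**Outside the horizon.** Use the variables $\zeta,\delta_A,V_A$, whose Euclidean norm is equivalent to $\|X\|$, and eliminate $\theta$ with (15). Let $\delta_*=\delta_{\rm rad}$ and $q_*=1$ in the radiation era. Let $\delta_*=f_b\delta_b+f_m\delta_m$ and $q_*=1/2$ in the matter era.

Dropping small coefficients leaves $\theta=\frac32\delta_*$ and $\partial_N\delta_*=-(1+q_*)\delta_*$. The derivative of each density contrast is a constant multiple of $\delta_*$, so all contrasts are bounded. They drive $V_{\rm rad}$ and $V_d$, which are damped at the rates $q_*$ and $4+q_*-3\Gamma_0>3/2$, and are therefore bounded too.

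In the matter era $\partial_N\zeta=0$. In the radiation era $\partial_N\zeta=-\frac32V_{\rm rad}$, and $V_{\rm rad}$ decays exponentially because its source $\delta_*$ does. So $\zeta$ is bounded, and the Lemma applies with $\varphi=1$.

**Inside the horizon.** By (15), $\|X\|$ is equivalent to $|Y|$. Make the substitutions

$$\hat\theta=\theta-\frac{9\Omega_{\rm rad}U_{\rm rad}}{K},\qquad \hat U_{\rm rad}=U_{\rm rad}-\frac{4\hat\theta}{3K},\qquad \hat U_d=U_d-\frac{\Gamma\hat\theta}{\kappa K}.$$

This change of variables and its inverse are bounded. The first substitution cancels $-3\Omega_{\rm rad}\delta_{\rm rad}$ in the $\theta$ equation. The other two cancel $\theta$ in the equations for $\delta_{\rm rad}$ and $\delta_d$. Since $q$, $\partial_N\Omega_{\rm rad}$ and $\partial_N\Gamma=3\lambda h$ are bounded, all other new terms have coefficients $O(1/K)$.

Dropping small coefficients in (14) and (16) leaves three decoupled systems:

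$$
\begin{aligned}
&\partial_N\delta_{\rm rad}=K\hat U_{\rm rad},\qquad \partial_N\hat U_{\rm rad}=-\tfrac13K\delta_{\rm rad};\\
&\partial_N\delta_d=\kappa K\hat U_d,\qquad \partial_N\hat U_d=(3\Gamma_0-4)\hat U_d-\omega_dK\delta_d;\\
&\partial_N\delta_b=\partial_N\hat\delta_m=-\hat\theta,\qquad
\partial_N\hat\theta=\begin{cases}0,&a\le a_{\rm eq},\\ -\frac12\hat\theta-\frac32(f_b\delta_b+f_m\hat\delta_m),&a\ge a_{\rm eq}.\end{cases}
\end{aligned}
$$

The first conserves $\delta_{\rm rad}^2+3\hat U_{\rm rad}^2$. In the second, $|\omega_d|\delta_d^2+|\kappa|\hat U_d^2$ is non-increasing, because $\kappa$ and $\omega_d$ are both negative and $\Gamma_0<1$. The third grows at most linearly in $N$ in the radiation era, and has exponents $1$, $0$ and $-3/2$ in the matter era.

The Lemma therefore applies with $\varphi=1+t$ in the radiation era and $\varphi=e^t$ in the matter era. Multiplying the bounds for the successive intervals gives (19). ∎
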